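\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A short proof of partial regularity for nematic liquid crystal flows with kinematic transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du and Wang showed that the Ericksen--Leslie system with kinematic transport in $\R^3$ has a global suitable weak solution whose singular set has parabolic Hausdorff dimension at most $\frac{15}{7}$. We give a short, self-contained proof, which also lowers the bound to $\frac53$. After an explicit local term is removed from the pressure, the velocity and the director gradient solve a strongly parabolic system, and one potential estimate replaces the blow-up analysis.

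\medskip
\noindent{\it Keywords}: Ericksen--Leslie system, suitable weak solution, partial regularity.

\medskip
\noindent{\it MSC (2020)}: 35B65; 35Q35; 76A15.
\end{abstract}

\section{Introduction}

This paper concerns a simplified Ericksen--Leslie model of nematic liquid crystals in which the director has variable length and is stretched by the flow. The velocity $u$, the director $d$ and the pressure $P$ satisfy, in $\R^3\times(0,\infty)$,
\begin{equation}\label{EL}
\left\{
\begin{array}{l}
\pa_t u+u\cdot\nabla u+\nabla P=\Delta u-\nabla d\cdot h-\dv S_\alpha[h,d],\\
\dv u=0,\\
\pa_t d+u\cdot\nabla d-T_\alpha[\nabla u,d]=h,
\end{array}
\right.
\end{equation}
with $(u,d)|_{t=0}=(u_0,d_0)$. Here
\[
h=\Delta d-f(d),\qquad f(d)=(|d|^2-1)d,
\]
and $f$ is the gradient of $F(d)=\frac14(1-|d|^2)^2$. The Leslie stress and the kinematic transport depend on a shape parameter $\alpha\in[0,1]$:
\[
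S_\alpha[h,d]=\alpha\, h\otimes d-(1-\alpha)\,d\otimes h,\qquad
T_\alpha[\nabla u,d]=\alpha(\nabla u)d-(1-\alpha)(\nabla u)^Td .
\]
They are dual to each other, in the sense that
\begin{equation}\label{dual}
S_\alpha[h,d]:\nabla u=T_\alpha[\nabla u,d]\cdot h
\end{equation}
for arbitrary $h$, $d$ and $\nabla u$.

The continuum theory behind \eqref{EL} is due to Ericksen \cite{Er} and Leslie \cite{Le}. For the model without $S_\alpha$ and $T_\alpha$, Lin--Liu \cite{LL1,LL2} constructed weak solutions and extended to it the partial regularity theory of Scheffer \cite{Sch} and Caffarelli--Kohn--Nirenberg \cite{CKN}. Du--Hu--Wang \cite{DHW} treated the co-rotational Beris--Edwards system. These works on liquid crystals rely on a maximum principle; Koch \cite{Ko} studied what survives for the Lin--Liu model without it. For \eqref{EL}, Du--Wang \cite{DW} obtained a suitable weak solution whose singular set has dimension at most $\frac{15}{7}$. Their proof combines a blow-up argument in the manner of Lin \cite{Lin}, strong convergence of second derivatives along the blow-up sequence, a regularity theory for the limit system, Morrey space estimates, and fractional Sobolev spaces in time. We know of no other proof.

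Our aim is to prove their theorem without these steps. The two obstacles identified in \cite{DW} are handled as follows.
\begin{itemize}
\item The pressure contains a term that is linear in $\nabla^2d$. We observe that this term is local, namely $(1-2\alpha)\,d\cdot\nabla\dv d$. Once it is moved into the principal part, $U=(u,\nabla d)$ solves a parabolic system whose coefficient matrix is the identity plus an antisymmetric matrix. What remains of the pressure is quadratic in $U$, up to lower order terms, and is simply an error term.
\item There is no maximum principle for $d$. We work with power decay of the scaled energy instead of smallness, and such decay bounds the averages of $d$ automatically. A single lemma shows that decay with exponent $\delta$ down to some scale gives exponent $\frac54\delta$ at the next scale. This both spreads the decay to nearby points and improves it until $U$ is bounded.
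\end{itemize}

Several ingredients are borrowed. The induction on scales goes back to \cite{Sch,CKN}. Parabolic potentials were combined with Morrey bounds for the Navier--Stokes equations by O'Leary \cite{OL} and Kukavica \cite{Ku}, and for \eqref{EL} in \cite{DW}. Freezing the coefficients at a mean value follows Giaquinta--Giusti \cite{GG} and \cite{DW}. The role of \eqref{dual} is known from \cite{WXL,DW}, and our approximation scheme is a variant of Leray's \cite{Ler}. No theorem from these papers is used. We need only textbook facts: Sobolev-type inequalities, energy estimates for the heat equation, $L^q$ bounds for Riesz transforms, the Aubin--Lions lemma, and the theorems of Vitali and Lebesgue.

\subsection*{Some notations.}
Repeated indices are summed, and
\begin{gather*}
(\nabla u)_{ij}=\pa_ju_i,\qquad (u\otimes v)_{ij}=u_iv_j,\qquad (\dv S)_i=\pa_jS_{ij},\\
(\nabla d\cdot h)_i=\pa_id\cdot h,\qquad (\nabla d\odot\nabla d)_{ij}=\pa_id\cdot\pa_jd .
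\end{gather*}
The space of divergence-free fields in $L^2(\R^3,\R^3)$ is denoted by ${\bf H}$. For $z=(x,t)$ put $\|z\|=\max\{|x|,|t|^{1/2}\}$. The open balls of the corresponding metric are the centered cylinders
\[
Q_r(z)=B_r(x)\times I_r(t),\qquad I_r(t)=(t-r^2,t+r^2),
\]
and $\cP^\sigma$ is its $\sigma$-dimensional Hausdorff measure. When the center is understood we omit it and write
\[
[g]_{q,r}=\Big(\fint_{Q_r}|g|^q\Big)^{1/q}.
\]
With $U=(u,\nabla d)\in\R^{12}$, the energy density and the energy flux are
\begin{align*}
e&=\tfrac12|U|^2+F(d),\\
J_j&=u\cdot\pa_ju-\big(\tfrac12|u|^2+P\big)u_j-S_\alpha[h,d]_{ij}u_i+\pa_jd\cdot\pa_td .
\end{align*}

\begin{definition}
A triple $(u,d,P)$ is a global suitable weak solution if the following hold.
\begin{enumerate}
\item[(i)] On $\R^3\times(0,T)$, for every $T<\infty$,
\begin{equation}\label{class}
u\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad d\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad P\in L^{5/3}.
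\end{equation}
\item[(ii)] The system \eqref{EL} and the initial condition hold weakly, with test functions in $C_0^\infty(\R^3\times[0,\infty))$.
\item[(iii)] For all $t>0$ and all $0\le\phi\in C_0^\infty(\R^3\times(0,\infty))$,
\begin{equation}\label{LEI}
\int_{\R^3}(e\phi)(\cdot,t)+\int_0^t\!\!\int_{\R^3}(|\nabla u|^2+|h|^2)\phi
\le\int_0^t\!\!\int_{\R^3}(e\,\pa_t\phi-J\cdot\nabla\phi).
\end{equation}
\end{enumerate}
As usual, $(u,d)$ is taken to be weakly continuous in time with values in $L^2\times H^1$.
\end{definition}

Substituting the equation for $\pa_td$ into $J$, expanding $|h|^2$ and integrating by parts turns \eqref{LEI} into the local energy inequality \cite[(1.7)]{DW}.\footnote{The term containing $T_\alpha$ then has the sign computed in \cite[(2.4)]{DW}; the opposite sign in \cite[(1.7)]{DW} is a misprint.}

\begin{theorem}\label{main}
Let $u_0\in{\bf H}$ and $d_0\in H^1(\R^3,\R^3)$. Then \eqref{EL} has a global suitable weak solution with these data. For every such solution there is a relatively closed set $\Sigma\subset\R^3\times(0,\infty)$ with
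\[
\cP^\sigma(\Sigma)=0\qquad\text{for all }\sigma>\tfrac53,
\]
in particular for all $\sigma>\frac{15}{7}$, outside which $(u,d)$ is smooth: for every $k\ge0$, the spatial derivatives $\nabla^ku$ and $\nabla^kd$ are locally Lipschitz in $(x,t)$.
\end{theorem}

\begin{remark}
Two points in the statement of \cite[Theorem 1.1]{DW} need interpretation, and we read both as they are proved there. First, the bounds \eqref{class} are taken on bounded time intervals, as in \cite[Section 3]{DW}. Note that $\int F(d_0)=\infty$ when $d_0\in H^1(\R^3)$, so the total energy gives no bound. Second, the smoothness written $C^\infty$ in \cite{DW} is obtained there from bounds on all spatial derivatives \cite[Lemma 4.5]{DW}, as is customary in this theory. We add one time derivative and make no claim about higher ones. Even for $d\equiv0$ we know of no way to control them, because the pressure feels distant singularities.
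\end{remark}

Section 2 contains a local energy estimate and the parabolic form of the system. Suitable weak solutions are constructed in Section 3. The regularity criterion is proved in Section 4, and Section 5 estimates the singular set.

\section{Local energy estimate and parabolic structure}

Let $F_0(d)=F(d)-\frac14=\frac14|d|^4-\frac12|d|^2$ and
\[
\tau=\nabla d\odot\nabla d-\big(\tfrac12|\nabla d|^2+F_0(d)\big)\Id+S_\alpha[h,d].
\]
Then
\begin{equation}\label{divtau}
\dv\tau=\nabla d\cdot h+\dv S_\alpha[h,d].
\end{equation}
By interpolation, the bounds on $u$ and $d$ in \eqref{class} give $U\in L^{10/3}\cap L^4_tL^3_x$ and $\nabla d\in L^{10}_tL^{30/13}_x$. The Sobolev and H\"older inequalities then show that, on $\R^3\times(0,T)$,
\begin{equation}\label{integ}
d\in L^2\cap L^{10},\qquad f(d)\in L^\infty_tL^2_x,\qquad h\in L^2,\qquad \tau\in L^{5/3}\cap L^2_tL^{3/2}_x .
\end{equation}
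For a suitable weak solution we also have
\begin{align}
|\pa_td|&\le C\big((1+|d|)|\nabla U|+|U|^2+|f(d)|\big),\label{dt}\\
|J|&\le C|U|\big(|\nabla u|+|u|^2+|P|+|d||h|+|\pa_td|\big).\label{Jbound}
\end{align}
Hence $e,\pa_td\in L^{5/3}_\loc$ and $J\in L^{10/9}_\loc$. Define the scaled energy $\Phi\ge0$ by
\[
\Phi(z,r)^2=\frac1r\sup_{I_r}\int_{B_r}|U|^2+\frac1r\int_{Q_r}|\nabla U|^2 .
\]

\begin{lemma}\label{energy}
For a suitable weak solution and $Q_r(z)\subset\R^3\times(0,\infty)$,
\[
\Phi(z,r/4)^2\le C\big(r^2[e]_{1,r}+r^3[J]_{1,r}+r^4[f(d)]_{2,r}^2\big).
\]
\end{lemma}

\begin{proof}
Use \eqref{LEI} with a cut-off $\phi\in C_0^\infty(Q_r)$ equal to $1$ on $Q_{r/2}$. Since $F\ge0$,
\[
\sup_{I_{r/2}}\int_{B_{r/2}}|U|^2+\int_{Q_{r/2}}(|\nabla u|^2+|h|^2)\le C\int_{Q_r}(r^{-2}e+r^{-1}|J|).
\]
The interior estimate for $\Delta d=h+f(d)$ gives
\[
\int_{Q_{r/4}}|\nabla^2d|^2\le C\int_{Q_{r/2}}\big(|h|^2+|f(d)|^2+r^{-2}|\nabla d|^2\big).
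\]
Combine the two and divide by $r$.
\end{proof}

For a matrix field $N$ let $\cR N=(-\Delta)^{-1}\pa_i\pa_jN_{ij}$. This operator is bounded on $L^q(\R^3)$ for $1<q<\infty$, and away from the diagonal its kernel is smooth and homogeneous of degree $-3$. We call an expression \emph{quadratic} if each of its entries is a quadratic form in $U$ plus a polynomial in $d$ of degree at most four. Put $\beta=2\alpha-1$.

\begin{lemma}\label{structure}
For a suitable weak solution,
\begin{equation}\label{press}
p:=P+\beta\,d\cdot\nabla\dv d=\cR N,
\end{equation}
where $N$ is quadratic and $N\in L^{5/3}\cap L^\infty_tL^1_x$ on each $\R^3\times(0,T)$. Moreover,
\begin{equation}\label{system}
\pa_tU-\Delta U-\dv\big(A(d)\nabla U\big)=\dv G .
\end{equation}
Here $G$ is a quadratic expression plus $p$ times a constant matrix, and $a\mapsto A(a)$ is a linear map from $\R^3$ to the antisymmetric operators on $\R^{12\times3}$.
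\end{lemma}

\begin{proof}
By \eqref{divtau}, the function $P-\cR(u\otimes u+\tau)$ is harmonic in $x$. It lies in $L^{5/3}$, so it vanishes. Write $\tau=\tau_0+S_\alpha[\Delta d,d]$, where $\tau_0$ is quadratic. The operator $\cR$ sees only the symmetric part of a matrix, and the symmetric part of $S_\alpha[\Delta d,d]$ is
\[
\tfrac\beta2(\Delta d\otimes d+d\otimes\Delta d)=\tfrac\beta2\Delta(d\otimes d)-\beta\,\pa_kd\otimes\pa_kd .
\]
Furthermore,
\[
\cR\Delta(d\otimes d)=-\pa_i\pa_j(d_id_j)=-2\,d\cdot\nabla\dv d-(\dv d)^2-\pa_id_j\pa_jd_i .
\]
Since $\cR(g\,\Id)=-g$, we obtain \eqref{press} with
\[
N=u\otimes u+\tau_0-\beta\,\pa_kd\otimes\pa_kd+\tfrac\beta2\big((\dv d)^2+\pa_id_j\pa_jd_i\big)\Id .
\]
The bound $|N|\le C(|U|^2+|d|^2+|d|^4)$ gives the stated integrability.

The equations for $u$ and $\pa_kd$ now read
\begin{align*}
(\pa_t-\Delta)u&=-\dv\big(S_\alpha[\Delta d,d]-\beta(d\cdot\nabla\dv d)\Id\big)-\dv(u\otimes u+\tau_0+p\,\Id),\\
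(\pa_t-\Delta)\pa_kd&=\pa_kT_\alpha[\nabla u,d]-\pa_k\big(u\cdot\nabla d+f(d)\big).
\end{align*}
The last terms of the two lines define $\dv G$. For a field $V=(w,E)$, where $E=(E_1,E_2,E_3)$ occupies the place of $(\pa_1d,\pa_2d,\pa_3d)$, set
\[
b_a(w,E)=T_\alpha[\nabla w,a]\cdot\pa_kE_k-\beta(\dv w)\,a\cdot\nabla\tr E .
\]
Test the first terms on the right with $w$ and $E_k$ respectively. By \eqref{dual} the first line gives $\int b_d(w,\nabla d)$. Because $\dv u=0$, the second gives $-\int b_d(u,E)$. Thus \eqref{system} holds with $A(a)$ defined by
\[
A(a)\nabla V:\nabla V'=b_a(w,E')-b_a(w',E),\qquad V'=(w',E').
\]
This form is linear in $a$ and antisymmetric in $(\nabla V,\nabla V')$.
\end{proof}

\section{Construction of suitable weak solutions}

Let $\eta_\ve\ge0$ be an even standard mollifier on $\R^3$. With $h$ and $\tau$ defined from $d$ as before, consider
\begin{equation}\label{approx}
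\left\{
\begin{array}{l}
\pa_tu-\Delta u+\nabla P=-\dv(u\otimes v+\eta_\ve*\tau),\\
\dv u=0,\qquad v=\eta_\ve*u,\\
\pa_td-\Delta d=-v\cdot\nabla d+T_\alpha[\nabla v,d]-f(d),
\end{array}
\right.
\end{equation}
with data $(u_0,d_0)$ and $P=\cR(u\otimes v+\eta_\ve*\tau)$.

\medskip
\noindent{\it Step 1. Local solutions.}
For $T\le1$ let
\[
X=C([0,T];{\bf H}\times H^1)\cap L^2(0,T;H^1\times H^2).
\]
The heat equation maps data in ${\bf H}\times H^1$ and forces in $L^1_t{\bf H}\times L^2_tL^2_x$ boundedly into $X$. For fixed $\ve$ we have $v\in L^\infty_tW^{1,\infty}_x$. Together with \eqref{integ}, this shows that the two right sides in \eqref{approx} are finite sums of bounded multilinear maps from $X$ into $L^2_tL^2_x$ and $L^\infty_tL^2_x$ respectively. The pressure projects the first one onto ${\bf H}$. Passing to the norms of the forces gains a factor $T^{1/2}$. The contraction principle therefore gives a solution for a time that depends only on $\ve$ and $\|u_0\|_{L^2}+\|d_0\|_{H^1}$. It satisfies $\pa_tu\in L^2_tH^{-1}_x$ and $\pa_td,P\in L^2_tL^2_x$, which justifies the next computations.

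\medskip
\noindent{\it Step 2. Energy.}
Let $\phi\in C_0^\infty(\R^3\times(0,\infty))$. Test the equation for $u$ with $\phi u$ and the equation for $d$ with $-\phi h$. The stress contributes $\int\tau:\nabla(\phi v+c)$, where
\[
c=\eta_\ve*(\phi u)-\phi v .
\]
By \eqref{divtau} and \eqref{dual},
\[
\int\tau:\nabla(\phi v)=\int\phi\,h\cdot\big(T_\alpha[\nabla v,d]-v\cdot\nabla d\big)+\int S_\alpha[h,d]_{ij}v_i\,\pa_j\phi .
\]
The first integral on the right cancels the transport terms of the equation for $d$. What remains is
\begin{equation}\label{LEapprox}
\frac{d}{dt}\int e\phi+\int(|\nabla u|^2+|h|^2)\phi=\int\big(e\,\pa_t\phi-J^\ve\cdot\nabla\phi+\tau:\nabla c\big),
\end{equation}
where
\[
J^\ve_j=u\cdot\pa_ju-\tfrac12|u|^2v_j-Pu_j-S_\alpha[h,d]_{ij}v_i+\pa_jd\cdot\pa_td .
\]
The same computation applies with $\phi\equiv1$ and $F_0$ in place of $F$, and then the right side of \eqref{LEapprox} vanishes. Add $\frac{d}{dt}\int|d|^2$ to this identity. For $\cE=\int(\frac12|U|^2+\frac12|d|^2+\frac14|d|^4)$ we get
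\begin{align*}
\cE'+\int(|\nabla u|^2+|h|^2)&=2\int d\cdot\big(h+T_\alpha[\nabla v,d]\big)\\
&\le\frac12\int(|\nabla u|^2+|h|^2)+C\cE .
\end{align*}
By Gronwall's inequality the solution is global. Since $\Delta d=h+f(d)$, the norms of $u$ and $d$ in \eqref{class} are bounded independently of $\ve$ for each $T$. So are the norms in \eqref{integ}, and hence $\|P\|_{L^{5/3}}$.

Next, $|\nabla c|\le C_\phi\,\ve\,\eta_\ve*(|u|+|\nabla u|)$ and $\|\eta_\ve\|_{L^{6/5}}=C\ve^{-1/2}$. Young's inequality gives
\begin{equation}\label{comm}
\Big|\iint\tau:\nabla c\Big|\le\|\tau\|_{L^2_tL^{3/2}_x}\|\nabla c\|_{L^2_tL^3_x}\le C\ve^{1/2}.
\end{equation}

\medskip
\noindent{\it Step 3. The limit.}
We now attach the index $\ve$ to the solutions. On each $B_n\times(0,n)$, the equations bound $\pa_tu^\ve$ in $L^{5/3}_tW^{-1,5/3}_x$ and $\pa_td^\ve$ in $L^{5/3}$. By the Aubin--Lions lemma and interpolation, there is a sequence $\ve\to0$ along which, on all these sets,
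\begin{gather*}
U^\ve\to U\ \text{ and }\ v^\ve\to u\ \text{ in }L^3,\qquad d^\ve\to d\ \text{ in }L^8,\\
\nabla U^\ve\rightharpoonup\nabla U\ \text{ in }L^2,\qquad (P^\ve,\pa_td^\ve)\rightharpoonup(P,\pa_td)\ \text{ in }L^{5/3}.
\end{gather*}
Every nonlinear term in \eqref{approx} contains at most one weakly convergent factor. So the limit satisfies (i) and (ii) of the definition.

We have $e^\ve\to e$ in $L^1_\loc$. Each term of $J^\ve$ is the product of a factor converging in $L^3_\loc$ and a factor converging weakly in $L^{3/2}_\loc$, so $J^\ve\rightharpoonup J$ in $L^1_\loc$. By \eqref{LEapprox}, \eqref{comm} and lower semicontinuity,
\[
\iint(|\nabla u|^2+|h|^2)\phi\le\iint(e\,\pa_t\phi-J\cdot\nabla\phi)\qquad\text{for all }\phi\ge0 .
\]
Finally, multiply $\phi$ by a function of time that decreases from $1$ to $0$ on $[t-\frac1n,t]$ and let $n\to\infty$. Weak continuity makes $\int e\phi$ lower semicontinuous in time, so \eqref{LEI} follows. Thus $(u,d,P)$ is a suitable weak solution.

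\section{Regularity criteria}

Let $(u,d,P)$ be any suitable weak solution. Fix $0<R<1<T$ and consider centers $z\in\R^3\times(R^2,T)$. Constants may depend on $R$, $T$, the norms \eqref{class} on $(0,T+1)$, and the numbers $K,\delta$ below. They never depend on $z$, $r$ or $\rho$. Note that $\Phi(z,r)\le Cr^{-1/2}$ for $r\le R$, so bounds on $\Phi$ are automatic at radii bounded away from zero.

\begin{lemma}\label{key}
Let $K>0$, $0<\delta\le\frac23$ and $0<\rho\le R/4$. Suppose that
\begin{equation}\label{hyp}
\Phi(z,r)\le Kr^\delta\qquad\text{for }\rho\le r\le R .
\end{equation}
Then
\begin{equation}\label{concl}
[U]_{2,\rho}\le C\rho^{\frac32\delta-1}\qquad\text{and}\qquad\Phi(z,\rho/4)\le C\rho^{\frac54\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Throughout the proof, $r\in[\rho,R]$. By \eqref{hyp} and the scale invariant embedding of $L^\infty_tL^2_x\cap L^2_tH^1_x$ into $L^3$,
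\begin{equation}\label{Ubounds}
\sup_{I_r}\Big(\fint_{B_r}|U|^2\Big)^{1/2}+[U]_{3,r}+r[\nabla U]_{2,r}\le Cr^{\delta-1}.
\end{equation}

\noindent{\it Step 1. The director.}
Let $m_r(t)=\fint_{B_r}d(\cdot,t)$. By the Sobolev--Poincar\'e inequality and \eqref{Ubounds},
\begin{equation}\label{poinc}
\Big(\fint_{B_r}|d(\cdot,t)-m_r(t)|^6\Big)^{1/6}\le Cr^\delta\qquad\text{for }t\in I_r .
\end{equation}
For such $t$ it follows that $|m_s(t)-m_{2s}(t)|\le Cs^\delta$ when $r\le s\le R/2$. Also $|m_s(t)|\le C$ when $R/2<s\le R$, because $d\in L^\infty_tL^2_x$. Summing over $s=2^kr$ gives $|m_r(t)|\le C$, and so
\begin{equation}\label{d6}
\sup_{I_r}\fint_{B_r}|d|^6\le C .
\end{equation}
Now \eqref{dt}, \eqref{Ubounds} and \eqref{d6} give $[\pa_td]_{1,r}\le Cr^{\delta-2}$. Hence $m_r$ oscillates by at most $Cr^\delta$ on $I_r$. With \eqref{poinc} this yields $[d-\fint_{Q_r}d]_{6,r}\le Cr^\delta$. Put $a=\fint_{Q_\rho}d$. A second dyadic summation, over the radii between $\rho$ and $r$, gives
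\begin{equation}\label{osc}
|a|\le C,\qquad[d-a]_{6,r}\le Cr^\delta .
\end{equation}

\noindent{\it Step 2. The pressure.}
By \eqref{Ubounds} and \eqref{d6}, we have $[N]_{3/2,r}\le Cr^{2\delta-2}$ and
\[
\sup_{I_r}\fint_{B_s}|N|\le Cs^{2\delta-2}\qquad\text{for all }s\ge r .
\]
For $s>R$ the latter follows from $N\in L^\infty_tL^1_x$. If $r\le R/2$, split $N$ in \eqref{press} into its parts inside and outside $B_{2r}$. Use the $L^{3/2}$ bound for $\cR$ on the first part and the kernel bound on the second:
\[
[p]_{3/2,r}\le C[N]_{3/2,2r}+C\sum_{k\ge2}\sup_{I_r}\fint_{B_{2^kr}}|N|\le Cr^{2\delta-2}.
\]
For $r>R/2$ the same bound on $p$ follows from $p\in L^{5/3}$. Consequently the function
\[
M=1+|d|^4+|U|^2+|p|+|d-a||\nabla U|
\]
satisfies, by \eqref{Ubounds}, \eqref{d6} and \eqref{osc},
\begin{equation}\label{M}
[M]_{3/2,r}\le Cr^{2\delta-2}.
\end{equation}

\noindent{\it Step 3. The potential estimate.}
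Let $L=\pa_t-\Delta-\dv(A(a)\nabla)$. By \eqref{system},
\[
LU=\dv G_a,\qquad G_a=G+A(d-a)\nabla U,\qquad |G_a|\le CM .
\]
The symbol of $-\dv(A(a)\nabla)$ is a real antisymmetric matrix $\widehat A(\xi)$, homogeneous of degree two in $\xi$. So $L$ has a fundamental solution $\Gamma$ that vanishes for $t<0$ and is given for $t>0$ by
\[
\widehat\Gamma(\xi,t)=\exp(-t|\xi|^2)\exp(-t\widehat A(\xi)).
\]
The last factor is an orthogonal matrix. By Duhamel's formula its derivatives in $\xi$ grow at most polynomially. Hence $\Gamma(\cdot,1)$ is a Schwartz function, with bounds uniform for $|a|\le C$. As $\Gamma(x,t)=t^{-3/2}\Gamma(x/\sqrt t,1)$, we get
\[
|\Gamma(\zeta)|\le C\|\zeta\|^{-3},\qquad|\nabla\Gamma(\zeta)|\le C\|\zeta\|^{-4}.
\]

Take $\chi\in C_0^\infty(Q_R)$ equal to $1$ on $Q_{R/2}$. Then
\[
L(\chi U)=\dv(\chi G_a)+g_0+\dv g_1,
\]
where $g_0$ and $g_1$ vanish on $Q_{R/2}$ and are bounded by $C(|U|+|\nabla U|+M)1_{Q_R}$. In particular their $L^1$ norms are at most $C$. Since $\chi U=\Gamma*L(\chi U)$,
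\[
|U(\zeta)|\le C+C\int_{Q_R}\frac{M(\zeta')}{\|\zeta-\zeta'\|^4}\,d\zeta'\qquad\text{for a.e. }\zeta\in Q_\rho .
\]

We split this integral dyadically. The kernel $\|\cdot\|^{-4}$ has norm $C\rho^{1/6}$ in $L^{6/5}(Q_{3\rho}(0))$. By Young's inequality and \eqref{M}, the contribution of $Q_{2\rho}$ to $[U]_{2,\rho}$ is at most
\[
C\rho^{-5/2}\rho^{1/6}\|M\|_{L^{3/2}(Q_{2\rho})}\le C\rho^{2\delta-1}.
\]
For $r=2^k\rho$ with $k\ge1$, the region $Q_R\cap(Q_{2r}\setminus Q_r)$ contributes at most $Cr^{-4}r^5r^{2\delta-2}=Cr^{2\delta-1}$, again by \eqref{M}. Because $\frac32\delta-1\le0$, we have $r^{2\delta-1}\le r^{\delta/2}\rho^{\frac32\delta-1}$. Therefore
\[
[U]_{2,\rho}\le C+C\sum_{k\ge0,\ 2^k\rho\le R}(2^k\rho)^{2\delta-1}\le C\rho^{\frac32\delta-1},
\]
which is the first half of \eqref{concl}.

\medskip
\noindent{\it Step 4. Back to the energy.}
In \eqref{dt} and \eqref{Jbound} use $|P|\le|p|+C|d||\nabla U|$ and $|d|\le C+|d-a|$. This gives $|J|\le C|U|(|\nabla U|+M)$. By Step 3, \eqref{Ubounds} and \eqref{M},
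\[
\rho^3[J]_{1,\rho}\le C\rho^3\big([U]_{2,\rho}[\nabla U]_{2,\rho}+[U]_{3,\rho}[M]_{3/2,\rho}\big)\le C\big(\rho^{\frac52\delta}+\rho^{3\delta}\big).
\]
By Step 3 and \eqref{d6}, we also have $\rho^2[e]_{1,\rho}\le C\rho^{3\delta}$ and $[f(d)]_{2,\rho}\le C$. Lemma \ref{energy} now gives $\Phi(z,\rho/4)^2\le C\rho^{\frac52\delta}$.
\end{proof}

Iterating this lemma turns decay at one point into boundedness nearby.

\begin{lemma}\label{bounded}
Let $z_0\in\R^3\times(0,\infty)$. If $\Phi(z_0,r)=O(r^\delta)$ as $r\to0$ for some $\delta>0$, then $U$ is bounded in a neighborhood of $z_0$.
\end{lemma}

\begin{proof}
We may assume $\delta\le\frac23$. Choose $R$ and $T$ with $Q_R(z_0)\subset\R^3\times(R^2,T)$. If $z\in Q_r(z_0)$, then $Q_r(z)\subset Q_{2r}(z_0)$. Hence there is a $K$ such that
\begin{equation}\label{decay}
\Phi(z,r)\le Kr^\delta
\end{equation}
whenever $0<r\le R$ and $z\in Q_r(z_0)$. Let $C$ be the constant of Lemma \ref{key} for this $K$. Choose $\rho_0\le R/16$ so that $C(4r)^{\frac54\delta}\le Kr^\delta$ for all $r\le\rho_0$.

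Let $z\in Q_{\rho_0}(z_0)$. Then \eqref{decay} holds for $r\in[\rho_0,R]$. If it holds on $[s,R]$ for some $s\le\rho_0$, then Lemma \ref{key} with $\rho=4r$ proves it for $r\in[s/4,s]$. By induction, \eqref{decay} holds for all $z\in Q_{\rho_0}(z_0)$ and all $0<r\le R$.

Lemma \ref{key} now shows that the same statement is true with $\min\{\frac54\delta,\frac23\}$ in place of $\delta$ and a larger $K$. After finitely many repetitions we reach $\delta=\frac23$. The first half of \eqref{concl} then reads $[U]_{2,\rho}\le C$, for all centers in $Q_{\rho_0}(z_0)$ and all small $\rho$. By Lebesgue's differentiation theorem, $|U|\le C$ a.e. in $Q_{\rho_0}(z_0)$.
\end{proof}

Higher regularity follows from the usual difference quotient argument, applied to \eqref{system}.

\begin{lemma}\label{smooth}
If $U$ is bounded in a cylinder $Q\Subset\R^3\times(0,\infty)$, then all spatial derivatives of $u$ and $d$ are locally Lipschitz in $Q$.
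\end{lemma}

\begin{proof}
All function spaces in this proof are local in $Q$. Since $\nabla d$ is bounded and $d\in L^\infty_tL^2_x$, the director is bounded and Lipschitz in $x$. We show by induction that $U\in L^\infty_tH^k_x\cap L^2_tH^{k+1}_x$. This is known for $k=0$; assume it for some $k$.

On a ball, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\big\||\nabla^{i_1}g|\cdots|\nabla^{i_n}g|\big\|_{L^2}\le C\|g\|_{L^\infty}^{n-1}\|g\|_{H^m}\qquad\text{if }i_1+\dots+i_n\le m .
\end{equation}
Taking $g=(d,U)$, we see that every quadratic expression lies in $L^2_tH^{k+1}_x$. For a spatial cut-off $\psi$ write
\[
p=\cR(\psi N)+\cR((1-\psi)N).
\]
The first term lies in $L^2_tH^{k+1}_x$. In the interior of $\{\psi=1\}$ the second has locally bounded spatial derivatives of all orders, because $N\in L^\infty_tL^1_x$ on the whole space. Hence $G\in L^2_tH^{k+1}_x$.

Let $V=\pa^\gamma U\in L^2_tH^1_x$ be a spatial derivative of order $k$. Then
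\begin{gather*}
\pa_tV-\Delta V-\dv(A(d)\nabla V)=\dv G',\\
G'=\pa^\gamma G+\pa^\gamma(A(d)\nabla U)-A(d)\nabla V .
\end{gather*}
Since $A$ is linear and $\nabla d$ is a part of $U$, the difference of the last two terms is a sum of products of entries of $\nabla^jU$ and $\nabla^{k-j}U$. So $G'\in L^2_tH^1_x$ by \eqref{GN}.

Let $D_y$ be the difference quotient in $x$ with increment $y$. Then $W=D_yV$ solves the same system, with coefficient $A(d(\cdot+y))$ and with $G'$ replaced by
\[
G''=D_yG'+A(D_yd)\nabla V .
\]
Both $W$ and $G''$ are bounded in $L^2$, uniformly in $y$. As $\pa_tW\in L^2_tH^{-1}_x$, we may test with $\chi^2W$ for $\chi\in C_0^\infty(Q)$. The antisymmetry of $A$ gives
\[
\sup_t\int\chi^2|W|^2+\iint\chi^2|\nabla W|^2\le C\iint_{\spt\chi}\big(|W|^2+|G''|^2\big).
\]
Letting $y\to0$ completes the induction.

Thus all spatial derivatives of $u$ and $d$ are locally bounded. By the splitting above, so are those of $p$, and hence those of $P$. The equations \eqref{EL} then bound $\pa_t\nabla^ku$ and $\pa_t\nabla^kd$ locally, for every $k$.
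\end{proof}

\section{Partial regularity}

\begin{proof}[Proof of Theorem \ref{main}]
Existence was proved in Section 3. Given a suitable weak solution, let $\Sigma$ be the set of points of $\R^3\times(0,\infty)$ that have no neighborhood in which $U$ is essentially bounded. This set is relatively closed, and by Lemma \ref{smooth} the solution is smooth outside it.

Fix $\sigma>\frac53$. By Section 2,
\[
g:=e^{5/3}+|J|^{10/9}+|f(d)|^2\in L^1_\loc .
\]
If $\int_{Q_r(z)}g=O(r^\sigma)$ as $r\to0$, then Lemma \ref{energy} and H\"older's inequality give
\[
\Phi(z,r/4)^2\le C\Big(r^{\frac35(\sigma-\frac53)}+r^{\frac9{10}(\sigma-\frac53)}+r^{\sigma-1}\Big)
\]
for small $r$. All three exponents are positive, so $z\notin\Sigma$ by Lemma \ref{bounded}. Therefore
\[
\limsup_{r\to0}\,r^{-\sigma}\int_{Q_r(z)}g=\infty\qquad\text{for every }z\in\Sigma .
\]

Let $\Omega\Subset\R^3\times(0,\infty)$ be open and let $\lambda>0$. Each point of $\Sigma\cap\Omega$ is the center of arbitrarily small cylinders $Q_r\subset\Omega$ with $\int_{Q_r}g>\lambda r^\sigma$. By Vitali's covering lemma we can choose disjoint ones $Q_{r_i}(z_i)$, with radii below any given bound, such that the $Q_{5r_i}(z_i)$ cover $\Sigma\cap\Omega$. Since $\sum_ir_i^\sigma\le\lambda^{-1}\int_\Omega g$, we conclude that
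\[
\cP^\sigma(\Sigma\cap\Omega)\le\frac C\lambda\int_\Omega g .
\]
Letting $\lambda\to\infty$ and exhausting $\R^3\times(0,\infty)$ by such sets $\Omega$ gives $\cP^\sigma(\Sigma)=0$.
\end{proof}

\end{document}
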